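\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Safe}{\mathsf{Safe}}
\newcommand{\outruns}{\sqsupseteq}

\title{Greedy Pruning and Efficient Determinisation\\ of History-Deterministic B\"uchi Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a history-deterministic B\"uchi automaton with $n$ states can be determinised in polynomial time with at most $n^2$ states, a theorem of Acharya, Jurdzi\'nski, and Prakash, 2024.
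Our procedure makes one pass over the transitions and deletes those that can be spared.
Every resolver of the resulting automaton must use all of its transitions, and three elementary lemmas turn this fact into the structure needed for a product construction.
The proof uses no token games, lookahead, or ranks. Its only outside ingredient is that fair simulation is decidable in polynomial time.
\end{abstract}

\section{Introduction}

A non-deterministic automaton is \emph{history-deterministic} (HD) if there is a rule for choosing transitions that sees only the letters read so far, and still produces an accepting run on every word of the language. Such a rule is called a \emph{resolver}. Henzinger and Piterman~\cite{HP06} proposed these automata as a substitute for deterministic ones in synthesis, where determinisation is expensive. It is therefore natural to ask what it costs to determinise an automaton that is already HD. For B\"uchi automata, quadratically many states and polynomial time are known to suffice. The purpose of this paper is to give a simpler proof of this fact.

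\subsection{Related work}

\paragraph{Determinisation via ranks.}
The bound of $n^2$ states is due to Kuperberg and Skrzypczak~\cite{KS15}. Their construction repeatedly modifies the automaton according to the ranks of a game of exponential size. Acharya, Jurdzi\'nski, and Prakash~\cite{AJP24} achieved polynomial time by working with the $1$-token game. They first prune the automaton with the Joker game. They then compute ranks, delete some transitions, make others accepting, and repeat until nothing changes. To show that this loop preserves history-determinism, they prove a $1$-token characterisation by means of lookahead games and a reduction to universal automata. Their final product also relies on a theorem about token games on reachability automata.

Prakash's thesis~\cite[Chapter~5]{Pra25} derives the result from the B\"uchi case of the $2$-token theorem of Lehtinen and Prakash~\cite{LP25}. That route can do without lookahead, but it retains the token games, the rank-based iteration, and the theorem on reachability automata.

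\paragraph{Other work on HD B\"uchi automata.}
Bagnol and Kuperberg~\cite{BK18} showed that HD B\"uchi automata can be recognised in polynomial time. Casares, Prakash, and Thejaswini~\cite{CPT26} recently proved that they can be strictly smaller than all equivalent deterministic B\"uchi automata. As reported in~\cite{CPT26}, polynomial-time determinisation was also obtained independently by Abu Radi, Kupferman, and Leshkowitz~\cite{AKL24}, in their work on complementation. We have not had access to the text of~\cite{AKL24}, so our comparison does not cover it, and individual ideas may overlap.

\paragraph{Removing transitions.}
Discarding unneeded transitions is a common first step in the study of HD automata. In particular, Boker, Kupferman, and Skrzypczak~\cite{BKS17} call an automaton weakly tight if \emph{some} resolver uses all of its transitions. Our argument depends on asking this of \emph{every} resolver.

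\subsection{Our Contributions}

We give a self-contained proof of the following theorem.

\begin{mainthm}[\cite{AJP24}]\label{thm:main}
Given an HD B\"uchi automaton with $n$ states, one can compute in polynomial time an equivalent deterministic B\"uchi automaton with at most $n^2$ states.
\end{mainthm}

\begin{itemize}
\item We replace the Joker game and the rank-based iteration by one greedy pass over the transitions, in any order, followed by a standard normalisation (Section~\ref{sec:prune}). Each deletion is tested directly, so it is immediate that history-determinism is preserved.

\item We obtain the structure of the pruned automaton from a single observation (Section~\ref{sec:needed}). If a strategy from $q$ meets an accepting transition on every word accepted from $q$, then it has to use every transition leaving $q$. The arguments only cut and paste strategies, and they need no determinacy theorem and no bound on the memory of a resolver.

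\item We extract the deterministic automaton from an automaton on pairs of states by removing dead ends (Section~\ref{sec:product}).
\end{itemize}

Several ingredients are borrowed. The plan of pairing each state with a companion that moves deterministically, and is replaced at accepting transitions, comes from~\cite{KS15,AJP24}. Our relation $\outruns$ is a variant of their dependency and sprint simulation relations, and we use its transitivity as in~\cite{AJP24}. The normal form appears in~\cite{KS15,CPT26}. The limit argument in Lemma~\ref{lem:cover} adapts one used for co-B\"uchi automata in~\cite{KS15} and \cite[Lemma~3.4]{LP25}.

\section{Preliminaries}

For a finite word $u$ and a language $L\subseteq\Sigma^\omega$, let $u^{-1}L=\{w\mid uw\in L\}$.

\subsection{Automata and Resolvers}

\paragraph{B\"uchi automata.}
A \emph{B\"uchi automaton} $\Ac=(Q,\Sigma,q_0,\Delta,F)$ has a finite set of states $Q$, a finite alphabet $\Sigma$, an initial state $q_0$, and transitions $\Delta\subseteq Q\times\Sigma\times Q$. The transitions in $F\subseteq\Delta$ are \emph{accepting} and the others are \emph{rejecting}. (If an input has both an accepting and a rejecting copy of a transition, we keep only the former.) A \emph{run from $q$} on a finite or infinite word is a path from $q$ labelled by that word. An infinite run is \emph{accepting} if it takes accepting transitions infinitely often.

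We write $\Lc(q)$ for the set of words that have an accepting run from $q$, and $\Lc(\Ac)=\Lc(q_0)$. States or automata with the same language are \emph{equivalent}. An automaton is \emph{deterministic} if each state has at most one transition on each letter, and \emph{complete} if each state has at least one.

\paragraph{History-determinism.}
A \emph{strategy from $q$} assigns to each finite word $u$ a run $\sigma(u)$ from $q$ on $u$, so that $\sigma(u)$ is a prefix of $\sigma(ua)$ for every letter $a$. In the limit, it gives a run $\sigma(w)$ on each infinite word $w$. Its \emph{continuation after $u$} is the strategy $\sigma_u$ defined by $\sigma(uv)=\sigma(u)\,\sigma_u(v)$. A strategy $\sigma$ from $q$ is a \emph{resolver} if $\sigma(w)$ is accepting for every $w\in\Lc(q)$. An automaton is \emph{history-deterministic} if it has a resolver from its initial state. Remark~\ref{rem:partial} treats the variant in which resolvers may be partial.

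\begin{lemma}[Folklore]\label{lem:residual}
If $\sigma$ is a resolver from $p$ and $\sigma(u)$ ends in $q$, then $\Lc(q)=u^{-1}\Lc(p)$ and $\sigma_u$ is a resolver from $q$.
\end{lemma}
\begin{proof}
If $w\in\Lc(q)$ then $uw\in\Lc(p)$. If $uw\in\Lc(p)$ then $\sigma(uw)$ is accepting, so $\sigma_u(w)$ is an accepting run from $q$ on $w$.
\end{proof}

\subsection{Simulation}

In the (fair) \emph{simulation game}~\cite{HKR02}, Adam builds a run of $\Ac$ and Eve builds a run of $\Bc$, both from the initial states. In each round, Adam takes a transition and Eve answers with a transition on the same letter. A player who cannot move loses, and Eve wins an infinite play unless Adam's run is accepting and hers is not. If she has a winning strategy, then $\Bc$ \emph{simulates} $\Ac$.

Simulation between B\"uchi automata is decidable in polynomial time. Indeed, give a round priority $2$ if Eve's transition is accepting, priority $1$ if only Adam's is, and priority $0$ otherwise. The result is a parity game of polynomial size with three priorities, and such games are solvable in polynomial time~\cite{Jur00}.

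\begin{lemma}[Folklore, cf.~\cite{HP06}]\label{lem:sim}
Let $\Ac$ and $\Bc$ be B\"uchi automata.
\begin{enumerate}
\item If $\Bc$ is HD and $\Lc(\Ac)\subseteq\Lc(\Bc)$, then $\Bc$ simulates $\Ac$.
\item If $\Bc$ simulates $\Ac$, then $\Lc(\Ac)\subseteq\Lc(\Bc)$. If moreover $\Ac$ is HD and $\Lc(\Bc)\subseteq\Lc(\Ac)$, then $\Bc$ is HD.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, Eve follows a resolver of $\Bc$. For 2, her winning strategy answers each accepting run of $\Ac$ with an accepting run of $\Bc$ on the same word. Under the additional assumptions, her answers to a resolver of $\Ac$ thus form a resolver of $\Bc$.
\end{proof}

\section{Reducing to Irredundant Automata}\label{sec:prune}

In this section we carry out all the preprocessing that the input needs.

\begin{definition}
An HD B\"uchi automaton is \emph{irredundant} if all its states are reachable and every resolver $\sigma$ from the initial state uses every transition, that is, each transition occurs in some run $\sigma(u)$. It is \emph{normal} if every rejecting transition lies on a cycle of rejecting transitions.
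\end{definition}

\begin{lemma}\label{lem:prune}
Given an HD B\"uchi automaton $\Hc$, one can compute in polynomial time an equivalent HD B\"uchi automaton that is irredundant and normal, and whose states are among those of $\Hc$.
\end{lemma}
\begin{proof}
Start from $\Hc$ and consider each transition once. Delete it if the current automaton without it still simulates $\Hc$. Afterwards, discard the unreachable states. Deletions cannot enlarge the language, so by Lemma~\ref{lem:sim}(2) the result is HD and equivalent to $\Hc$.

Suppose that the result has a resolver $\sigma$ from $q_0$ that avoids a surviving transition $t$. Let $\Bc$ be the automaton without $t$ that was tested when $t$ was considered. It contains all the transitions used by $\sigma$, so it is HD and equivalent to $\Hc$. By Lemma~\ref{lem:sim}(1) it simulates $\Hc$, and $t$ would have been deleted. Hence the result is irredundant.

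Finally, in the graph of rejecting transitions, make accepting every transition between distinct strongly connected components. The automaton is now normal. A run that was not accepting eventually stays in one component, so it is still not accepting. The accepting runs, and with them the language and the resolvers, are therefore unchanged.
\end{proof}

\begin{lemma}\label{lem:sd}
An irredundant automaton has a resolver from every state, and hence is complete. It is also \emph{semantically deterministic}: if some run on $u$ leads from $p$ to $q$, then $\Lc(q)=u^{-1}\Lc(p)$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a resolver from $q_0$. Every state is the end of some $\sigma(u)$, and so has a resolver by Lemma~\ref{lem:residual}. Every transition $p\xrightarrow{a}q$ is the last transition of some $\sigma(ua)$, so the same lemma gives $\Lc(q)=(ua)^{-1}\Lc(q_0)=a^{-1}\Lc(p)$. The claim for longer runs follows by induction.
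\end{proof}

\section{When Every Transition is Needed}\label{sec:needed}

Fix an irredundant and normal HD B\"uchi automaton $\Ac$. We will show that each of its states can meet an accepting transition at least as early as some equivalent state that has no choices to make. For a strategy $\sigma$ and a state $q$, let
\begin{align*}
\Safe(\sigma)&=\{u\in\Sigma^*\mid \sigma(u)\text{ contains no accepting transition}\},\\
\Safe(q)&=\{u\in\Sigma^*\mid \text{no run from $q$ on $u$ contains an accepting transition}\}.
\end{align*}

\begin{definition}
A state $p$ \emph{outruns} a state $q$, written $p\outruns q$, if $\Lc(p)=\Lc(q)$ and some strategy $\sigma$ from $p$ satisfies $\Safe(\sigma)\subseteq\Safe(q)$. We call $\sigma$ a \emph{witness}.
\end{definition}

This relation is transitive, because $\Safe(q)\subseteq\Safe(\tau)$ for every strategy $\tau$ from $q$. It need not be reflexive. It is used only in the analysis, and we never compute it.

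Call a strategy $\sigma$ from $q$ a \emph{sprint} if $\sigma(w)$ contains at least one accepting transition for every $w\in\Lc(q)$. Every resolver is a sprint. The next lemma is the key observation.

\begin{lemma}\label{lem:use}
Let $\sigma$ be a sprint from $q$, and let $t$ be a transition from $q$ on a letter $a$. Then $\sigma(ua)=\sigma(u)\,t$ for some $u\in\Safe(\sigma)$.
\end{lemma}
\begin{proof}
Suppose not. Consider the strategy from $q_0$ that alternates between two modes.
\begin{enumerate}
\item Follow a resolver from the current state until the run is at $q$, which may be at once or never.
\item Follow $\sigma$ from its start, up to and including its first accepting transition.
\end{enumerate}
This strategy never takes $t$: the first mode makes no move from $q$, and the second avoids $t$ by assumption.

Let the input be a word of $\Lc(\Ac)$. By semantic determinism, the unread suffix always belongs to the language of the current state. Since $\sigma$ is a sprint, each visit to the second mode ends, and it does so with an accepting transition. If there are infinitely many such visits, the run is accepting. Otherwise the run eventually follows one resolver forever, and again it is accepting. We have found a resolver that avoids $t$, contrary to irredundancy.
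\end{proof}

We apply this lemma twice. The first application steers a resolver back to the state where it started.

\begin{lemma}\label{lem:cover}
For every state $p$, there is a state $q$ such that $p\outruns q$ and $q\outruns q$.
\end{lemma}
\begin{proof}
It suffices to show that every state outruns some state. We then get a sequence $p\outruns p_1\outruns p_2\outruns\cdots$, and by transitivity any state that repeats in it can serve as $q$.

Fix a resolver $\sigma$ from $p$, and call a word $u$ a \emph{return} if $u\in\Safe(\sigma)$ and $\sigma(u)$ ends in $p$. We claim that every $u\in\Safe(\sigma)$ is a prefix of a return. By normality, a path of rejecting transitions leads from the end of $\sigma(u)$ back to $p$. If this path is empty, then $u$ is a return. Otherwise, let $t$ be its first transition. Lemma~\ref{lem:use}, applied to the resolver $\sigma_u$, extends $u$ to a word $u'\in\Safe(\sigma)$ such that $\sigma(u')$ ends with $t$. Continuing along the path proves the claim.

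Now suppose that $p$ outruns no state. Let $u$ be a return, and let $\rho$ be any run from $p$ on $u$, ending in a state $r$. Semantic determinism, applied to $\rho$ and to $\sigma(u)$, gives $\Lc(r)=u^{-1}\Lc(p)=\Lc(p)$. As $\sigma_u$ is not a witness for $p\outruns r$, there is a word $v\in\Safe(\sigma_u)\setminus\Safe(r)$. Then $uv\in\Safe(\sigma)$, so some $uvv'$ is a return. Since $v\notin\Safe(r)$ and $\Ac$ is complete, $\rho$ extends to a run on $uvv'$ with at least one more accepting transition.

Start from the empty word and repeat this extension forever. In the limit, we obtain a word $w$ that has an accepting run from $p$, while $\sigma(w)$ contains no accepting transition. This is impossible, because $\sigma$ is a resolver.
\end{proof}

The second application is to a sprint that always makes the same choices at $q$.

\begin{lemma}\label{lem:det}
If $q\outruns q$, then $q$ has exactly one transition on each letter.
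\end{lemma}
\begin{proof}
Let $\sigma$ be a witness, so that $\Safe(\sigma)=\Safe(q)$. Let $\tau$ be the strategy that follows $\sigma$, but restarts it whenever the run comes back to $q$. On a letter $a$, the only transition that $\tau$ ever takes from $q$ is $\sigma(a)$. By Lemma~\ref{lem:use}, it is thus enough to show that $\tau$ is a sprint.

Suppose that $\sigma(u)$ is a cycle of rejecting transitions and $v\in\Safe(q)$. The run $\sigma(uv)$ consists of this cycle followed by a run from $q$ on $v$, so $uv\in\Safe(\sigma)=\Safe(q)$. Every word of $\Safe(\tau)$ has the form $u_1\cdots u_kv$, where each $\sigma(u_i)$ is such a cycle and $v\in\Safe(\sigma)$. Induction on $k$ therefore gives $\Safe(\tau)\subseteq\Safe(q)$. Every word of $\Lc(q)$ has a prefix outside $\Safe(q)$, so $\tau$ is a sprint.
\end{proof}

\section{Building the Deterministic Automaton}\label{sec:product}

We keep the automaton $\Ac$ of the previous section. On the set of pairs $(p,q)$ of equivalent states of $\Ac$, we define two kinds of transitions $(p,q)\xrightarrow{a}(p',q')$:
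\begin{itemize}
\item an \emph{accepting} one, whenever $p\xrightarrow{a}p'$ is an accepting transition of $\Ac$ and $q'$ is any state equivalent to $p'$;
\item a \emph{rejecting} one, whenever $p\xrightarrow{a}p'$ and $q\xrightarrow{a}q'$ are rejecting transitions of $\Ac$, and the latter is the only transition from $q$ on $a$.
\end{itemize}
A set of pairs is \emph{closed} if each of its members has, on every letter, a transition into the set. Let $R$ be the largest closed set. It is obtained from the set of all equivalent pairs by repeatedly removing a pair that, on some letter, has no transition to a remaining pair.

\begin{lemma}\label{lem:closed}
The set $R$ contains a pair of the form $(q_0,q)$.
\end{lemma}
\begin{proof}
Let $S=\{(p,q)\mid p\outruns q\text{ and }q\outruns q\}$. By Lemma~\ref{lem:cover}, every state is the first component of a pair in $S$, so it suffices to show that $S$ is closed. Take $(p,q)\in S$, with witnesses $\sigma$ for $p\outruns q$ and $\tau$ for $q\outruns q$. Let $a$ be a letter, and let $\sigma(a)$ be the transition $p\xrightarrow{a}p'$.

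If this transition is accepting, choose $q'$ with $(p',q')\in S$. Then $(p,q)\xrightarrow{a}(p',q')$ is an accepting transition.

Otherwise $a\in\Safe(\sigma)\subseteq\Safe(q)$. By Lemma~\ref{lem:det}, there is just one transition $q\xrightarrow{a}q'$. It is rejecting and it equals $\tau(a)$. The states $p'$ and $q'$ are equivalent by semantic determinism, so $(p,q)\xrightarrow{a}(p',q')$ is a rejecting transition. If $v\in\Safe(\sigma_a)\cup\Safe(\tau_a)$, then $av\in\Safe(\sigma)\cup\Safe(\tau)\subseteq\Safe(q)$, and hence $v\in\Safe(q')$. Thus $\sigma_a$ and $\tau_a$ witness that $(p',q')\in S$.
\end{proof}

Let $\Dc$ be the deterministic automaton with state set $R$ that starts in any pair $(q_0,q)\in R$ and keeps, for each pair and each letter, one arbitrary transition into $R$.

\begin{lemma}\label{lem:correct}
The automata $\Dc$ and $\Ac$ are equivalent.
\end{lemma}
\begin{proof}
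The first components along a run of $\Dc$ form a run of $\Ac$, with accepting transitions in the same positions. Hence $\Lc(\Dc)\subseteq\Lc(\Ac)$.

Conversely, suppose that $\Dc$ rejects a word of $\Lc(\Ac)$. Since $\Dc$ is complete, we can write this word as $uw$, where $\Dc$ reaches some pair $(p,q)$ on $u$ and takes only rejecting transitions afterwards. By the definition of these transitions, $\Ac$ has exactly one run from $q$ on $w$, and that run contains no accepting transition. But $w\in u^{-1}\Lc(\Ac)=\Lc(p)=\Lc(q)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\Hc$ with $n$ states, compute $\Ac$ by Lemma~\ref{lem:prune}. Every state of $\Ac$ has a resolver, so by Lemma~\ref{lem:sim} two states are equivalent exactly when the copies of $\Ac$ started in them simulate each other. We can therefore list the equivalent pairs, and the transitions between them, in polynomial time. At most $n^2$ removals then yield $R$, from which we read off $\Dc$. This automaton has at most $n^2$ states, and it is equivalent to $\Hc$ by Lemma~\ref{lem:correct}.
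\end{proof}

\begin{remark}\label{rem:partial}
For incomplete automata, one may allow a resolver to get stuck on words outside the language. The bound $n^2$ holds under this convention too. Direct all missing transitions to a new sink with rejecting loops, which gives an HD automaton in our sense, and construct $\Dc$. Then delete the pairs whose components have empty language. No accepting run visits them, and they include every pair that contains the sink, so at most $n^2$ pairs remain. If the initial pair is deleted, the language is empty and one state suffices.
\end{remark}

\section{Discussion}

The structure that the proofs in~\cite{KS15,AJP24,Pra25} reach by reducing ranks is already present in any normal automaton with no transition to spare. This is why our procedure can delete transitions in an arbitrary order. The token-game characterisations proved in~\cite{AJP24,LP25} are of independent interest, and we neither use nor reprove them.

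The construction has two by-products. First, the accepting runs of $\Ac$ are accepting runs of $\Hc$. The first component of $\Dc$ is therefore a resolver for $\Hc$, with the second component as its memory of size at most $n$. Second, we recover the polynomial-time recognition of HD B\"uchi automata~\cite{BK18}. Run the procedure on an arbitrary B\"uchi automaton $\Hc$, with mutual simulation in place of equivalence, and accept if it produces an automaton $\Dc$ that simulates $\Hc$. An HD input passes this test by Theorem~\ref{thm:main} and Lemma~\ref{lem:sim}. For any input that passes, we have $\Lc(\Hc)\subseteq\Lc(\Dc)$, so the first component of $\Dc$ is a resolver.

The B\"uchi condition is essential in Lemma~\ref{lem:use}, where infinitely many sprints combine into an accepting run. No analogue of Theorem~\ref{thm:main} holds for co-B\"uchi automata, whose determinisation can require exponentially many states~\cite{KS15}. Finally, our argument does not narrow the gap between the quadratic upper bound and the separation in~\cite{CPT26}.

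\end{document}
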